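\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\lcp}{\mathrm{lcp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Read--Write Trade-off for Sorting in Asymmetric Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Asymmetric External Memory model, reading a block of $B$ records into a memory of size $M$ costs $1$ and writing a block costs $\omega$. We ask how many reads comparison sorting needs if it may write $\ell$ times the size of its output. For $B\ge\log^2N$ and $\ell$ up to a small constant times $\log_MN$, we prove that $\Omega(\rho N)$ reads are necessary, where $\rho=\min\{(\log_MN)/\ell,\sqrt{(\log_BN)/\ell}\}$, and we give a matching randomized algorithm. The bounds agree for every such $\ell$ if only the movement of records is charged, and for $\ell\ge\rho^\varepsilon$ if bookkeeping is charged too. For these block sizes, this determines the cost of sorting up to a constant factor for all $\omega$ outside a narrow window, and up to $O(\log\log N)$ inside it. For $\omega=B$ and $M=B^{O(1)}$ the cost is $\Theta(N(\log_BN)^{1/3})$, where the previous bounds were $O(N\log_BN)$ and $\Omega(N)$. Our tools also refute a conjecture of Carson et al.\ on write-avoiding sorting, and show that any PRAM algorithm of polylogarithmic depth can be run with only sequential writes at constant overhead.
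\end{abstract}

\section{Introduction}

Flash and newer nonvolatile memories are much cheaper to read than to write. Blelloch, Fineman, Gibbons, Gu and Shun~\cite{BFGGS15} captured this in the Asymmetric External Memory (AEM) model, which charges $1$ for reading a block and $\omega$ for writing one. Their versions of mergesort, sample sort and heapsort all sort $N$ records at cost
\begin{equation}\label{eq:old}
O\left(\omega\frac NB\left\lceil\log_{\omega M/B}\frac NB\right\rceil\right).
\end{equation}
The three algorithms make the same exchange: $k$ times more reads buy a $k$ times larger branching factor. The saving in writes is small, and when $N$ is much larger than $M$, getting down to $O(N/B)$ writes takes polynomially many scans of the data. Blelloch et al.\ asked for lower bounds. We show that a far better exchange exists, and that it is optimal.

\myparagraph{Related Work}
Aggarwal and Vitter~\cite{AV88} settled comparison sorting for $\omega=1$. Jacob and Sitchinava~\cite{JS17} gave a mergesort that attains~\eqref{eq:old} for every $\omega$. They also proved that permuting, and hence sorting, costs $\Omega(\min\{N,\omega(N/B)\log_{\omega M/B}(N/B)\})$. This shows that~\eqref{eq:old} is optimal as long as it is $O(N)$, and leaves a gap for larger $\omega$.

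For $B=1$, insertion into a search tree sorts with $O(N\log N)$ reads and $O(N)$ writes~\cite{BFGGS15,BFGGS16}, but makes no use of the fast memory. Carson et al.~\cite{Carson} conjectured that no sorting algorithm combines $O(N\log_MN)$ reads with $o(N\log_MN)$ writes. Li, Li and Liu~\cite{LLL} recently sped up external \emph{integer} sorting by coding the bits of the keys. Our records are indivisible and are only compared.

Several earlier ideas enter our proofs. We invert functions with Hellman's chains~\cite{Hellman}, in the form given by Oechslin~\cite{Oechslin}, and treat frequent values separately as Fiat and Naor do~\cite{FN}. Work on such tables, most recently~\cite{KK}, aims to save space on an ordinary RAM; we use them recursively to avoid random writes. Our short pointers follow Chazelle~\cite{Chazelle} and the ball-inheritance structure of Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP}. Bender et al.~\cite{Bender} showed that exponential preprocessing speeds up batched searching in external memory, and our pivot tables apply that idea to small subtrees. The sampling in our lower bound is in the spirit of cell sampling~\cite{PTW}.

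\myparagraph{Our Results}
Write $L_M=\log_MN$ and $L_B=\log_BN$, and define
\[
\rho(\ell)=\min\left\{\frac{L_M}{\ell},\ \sqrt{\frac{L_B}{\ell}}\right\}.
\]
Let $B\ge\log^2N$ and $1\le\ell\le cL_M$ for a small constant $c$, and fix any $\varepsilon>0$. We prove that a randomized comparison sort with $\ell N/B$ writes needs $\Omega(\rho(\ell)N)$ reads, even if all its bookkeeping is free (Theorem~\ref{thm:lower}). With free bookkeeping, our algorithm matches this for every $\ell$. With everything charged, it makes $O(\ell N/B)$ writes and $O(\rho(\ell)N)$ reads when $\ell\ge\rho(\ell)^\varepsilon$, and $O(\rho(\ell)^{1+\varepsilon}N)$ reads for smaller $\ell$ (Theorem~\ref{thm:upper}). In particular, the optimal $O(N/B)$ writes can be had with $O(N(\log_BN)^{1/2+\varepsilon})$ reads.

Put $\tau=\omega/B$. For $\tau\le1/L_M$ the bound~\eqref{eq:old} is $O(N)$ and so was known to be tight. For larger $\tau$ we show that the cost of sorting is
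\[
\Theta\left(N\left(\min\left\{(\tau L_M)^{1/2},(\tau L_B)^{1/3}\right\}+\tau\right)\right),
\]
unless $\tau$ lies between $\rho(1)^{1-\varepsilon}$ and $\rho(1)^{1+\varepsilon}$. In that window our bounds differ by a factor $O(\log\log N)$ (Theorem~\ref{thm:cost}). The table gives the cost per record when $M=B^{O(1)}$, with $L=L_B$.
\begin{center}
\begin{tabular}{c|cc|c}
range&previous lower bound&previous upper bound&this paper\\\hline
$1/L\le\tau\le L^{1/2-\varepsilon}$&$\Omega(1+\tau)$&$O(\tau L)$&$\Theta((\tau L)^{1/3})$\\
$\tau\ge L^{1/2+\varepsilon}$&$\Omega(\tau)$&$O(\tau\lceil\log_{\tau M}N\rceil)$&$\Theta(\tau)$
\end{tabular}
\end{center}

The gain comes from the $\log N$ bits in the address of a read. If we treat a tuple of records as one object and use their joint search history as an address, a single read serves the whole tuple. The lower bound shows that this is all an address can do.

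Two further results hold for every block size. First, if $M$ is at least a constant times $\log N$, sorting takes $O(NL_M)$ reads and $O(L_M^\varepsilon N/B)$ writes (Theorem~\ref{thm:anyB}). For $B=1$ this refutes the conjecture of Carson et al. Second, a RAM that can only append to its memory can semisort in linear expected time (Theorem~\ref{thm:group}). It can therefore run any CRCW PRAM algorithm of polylogarithmic depth in time proportional to the work (Theorem~\ref{thm:sim}).

\section{Preliminaries and Models}

Logarithms are base 2, and $[n]=\{0,\dots,n-1\}$. Algorithms are randomized and always correct, and all costs are expected costs.

\myparagraph{The AEM model}
Secondary memory consists of blocks of $B$ cells. Primary memory has $M$ cells, and computation in it is free. A cell holds one record or one integer of $w=\Theta(\log N)$ bits. We assume $c_0B\le M\le N$ for a large enough constant $c_0$. Records have distinct keys. They can be copied, and two records in primary memory can be compared. The sorted output goes to a new array, so at least $N/B$ writes are needed.

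\myparagraph{Streams and probes}
Our algorithms write only by appending to a constant number of \emph{streams}, each with its last block buffered in primary memory. Records and integers go to different streams, and short integers are packed. Appending $X$ cells takes $X/B+O(1)$ writes. A \emph{probe} fetches up to $B$ consecutive cells and takes at most two reads. It thus suffices to count probes and appended cells.

\myparagraph{The append-only RAM}
This is a word RAM with $O(1)$ registers and a source of random words. It can read any word written so far, but can write only at the end of its memory. Stacks are kept as lists linked backwards. The AEM simulates $T$ steps with $O(T)$ probes and $O(T)$ cells, or with $O(Tb)$ appended bits if the simulated words have $b$ bits.

\myparagraph{Hashing}
All hash functions are pairwise independent and uniform on a range whose size is a power of two. Such a function takes $O(1)$ words and is evaluated in $O(1)$ time~\cite{Dietz}.

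\section{Sequential Writes on the RAM}

This section works on the append-only RAM. We show that a batch of random writes can be replaced by linearly many random reads.

\subsection{Inverting a Function}

Let $n$ be a power of two. To \emph{invert} an array $f:[n]\to[n]\cup\{\bot\}$ is to write an array $g$ with $f(g(y))=y$ for each $y\in[n]$ in the image of $f$, and $g(y)=\bot$ for all other $y$. An \emph{index} for a list of keys answers a lookup of $y$ with one fixed position that holds $y$, or with $\bot$ if there is none. We build each of the two from the other.

\begin{lemma}\label{lem:index}
An index for $m$ keys can be built in $O(m)$ time plus inversions, each of size less than $8m$, whose expected total size is less than $11m$. A lookup chosen independently of the construction takes $O(1)$ expected time.
\end{lemma}
\begin{proof}
Hash the keys to a range of size in $[4m,8m)$, and invert the map from positions to hash values, padded with $\bot$. Each used slot now names one position. Pass every entry whose slot names a different key to a second level, built in the same way with a new hash function, and continue. An entry or a lookup moves on to the next level only if it collides with a different key, which has probability at most $1/4$. The expected total size is thus less than $8m\cdot4/3$.
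\end{proof}

Algorithm~\ref{alg:invert} calls an item $x$ \emph{open} if $f(x)\ne\bot$ and the current $g$ has $g(f(x))=\bot$. It indexes only the two ends of each chain, yet closes items all along the chain.

\begin{algorithm}[t]
\caption{\textsc{Invert}$(f)$}\label{alg:invert}
Let $\alpha=2^{-6}$, $t=2^{14}$, $\sigma=\alpha/(4t^2)$ and $s=\sigma n$. If $s<1$, use brute force. Otherwise write $g\equiv\bot$ and repeat steps 1--4 while more than $\alpha n$ items are open.
\begin{enumerate}\itemsep=0pt
\item Give $x$ the key $k(x)=f(x)$ if it is open, and $k(x)=n+x$ otherwise.
\item Draw hash functions $h_1,\dots,h_{t-1}$ onto $[n]$, and $s$ independent uniform items $x_{i,1}$. Chain $i$ consists of $x_{i,1},\dots,x_{i,t}$, where $x_{i,j+1}=h_j(k(x_{i,j}))$.
\item Build one index on the first keys $k(x_{i,1})$ and one on the last keys $k(x_{i,t})$.
\item Write a new copy of $g$. For each $y$ with $g(y)=\bot$, look up $y$ among the first keys. Also, for each $j\le t$, compute the last key of a chain that has key $y$ at position $j$, look it up, and regenerate the chain that is returned. If any of this finds an item with key $y$, store it as $g(y)$.
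\end{enumerate}
Finally, index the values $f(x)$ of the open items and use the index to write the final $g$.
\end{algorithm}

\begin{lemma}\label{lem:invert}
Algorithm~\ref{alg:invert} takes $O(n)$ expected time. Hence an index for $m$ keys can be built in $O(m)$ expected time.
\end{lemma}
\begin{proof}
We claim that each iteration closes at least $\alpha st/2$ items in expectation. Let $c(x)$ be the number of items with key $k(x)$, and let $\theta=\frac1n\sum_x\min\{1,\sigma c(x)\}$.

Suppose $\theta\ge\sigma t$. The key of an open item $x$ is a first key with probability at least $1-e^{-\sigma c(x)}\ge\frac12\min\{1,\sigma c(x)\}$. An item that is not open has $c(x)=1$. So at least $(\theta-\sigma)n/2\ge s(t-1)/2$ items are closed in expectation.

Suppose $\theta<\sigma t$. Two chains \emph{meet} if they have the same key at the same position. Condition on all positions before $j$, and assume chain $i$ has not met another. Then $x_{i,j}$ is uniform, and each other $x_{i',j}$ is uniform and independent of it. Given $x_{i,j}=x$, a meeting at position $j$ has probability at most $\min\{1,\sigma c(x)\}$. Hence chain $i$ ever meets another with probability at most $t\theta<\sigma t^2$. Moreover, $x_{i,j}$ is open with probability at least $\alpha$, and it occurs at an earlier position of some chain with probability at most $st/n=\sigma t$. The expected number of distinct open items on chains that meet no other chain is therefore at least $st(\alpha-2\sigma t^2)=\alpha st/2$. Such a chain is identified by its last key, so step 4 closes these items. This proves the claim.

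At most $n$ items are ever closed, so the expected number of iterations is at most $2n/(\alpha st)=O(1)$. Each takes $O(n)$ expected time apart from recursive inversions. The expected number of keys indexed is at most $4n/(\alpha t)+\alpha n=n/32$. By Lemma~\ref{lem:index}, each recursive inversion has size less than $n$, and their expected total size is less than $n/2$. The bound follows by induction.
\end{proof}

\subsection{Grouping}

To \emph{group} (or semisort) items is to list them with equal keys adjacent. As in~\cite{RR}, we estimate the sizes of the groups from a sample.

\begin{theorem}\label{thm:group}
An append-only RAM groups $n$ items with $O(1)$-word keys in $O(n)$ expected time. If the keys lie in $[K]$, it sorts the items by key and lists the $K+1$ group boundaries in $O(n+K)$ expected time, with words of $O(\log(n+K))$ bits.
\end{theorem}
\begin{proof}
Sample each item with probability $1/2$. Group the sample recursively, and index its distinct keys with their counts. Let key $y$ occur $c_y$ times in all and $c'_y$ times in the sample, and let $a_y$ be the least power of two greater than $c'_y$. Give each item with key $y$ an independent uniform label in $[a_y]$.

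Index the items by the pair (key, label). Remove the one item returned for each pair, and repeat on the remaining items until none is left. An item takes part in at most as many repetitions as there are items with its pair. Since $\E[1/(c'_y+1)]\le2/(c_y+1)$, the expected total size of these indexes is at most $\sum_y(c_y+c_y^2\,\E[1/a_y])\le3n$.

The items with a given pair can now be listed by looking up the pair in successive indexes until it is absent. One more index, on the original keys, selects one item for each key $y$. For each selected item we list the items of all $a_y$ labels. This takes $O(\sum_y(a_y+c_y))=O(n)$ expected time, and the recursion has expected total size $2n$.

For keys in $[K]$, go through $y=0,\dots,K-1$ in the last step. Restart whenever the time exceeds twice its expected bound, so that addresses relative to the start of an attempt are $O(n+K)$.
\end{proof}

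\subsection{Simulating Parallel Algorithms}

The next theorem is not needed for sorting. A \emph{round-based program} is a sequence of parallel loops. Each iteration has $O(1)$ registers and reads shared memory as it stood when the loop began. Its writes take effect when the loop ends, and conflicts are resolved by iteration number. A CRCW PRAM algorithm with work $T$ and depth $D$ is such a program with $O(T)$ operations and $O(D)$ loops.

\begin{theorem}\label{thm:sim}
Let a round-based program have $D$ loops, $T$ operations and $W$ writes, and put $\kappa=1+\log D/\log w$. An append-only RAM runs it in $O(\kappa T+D\sqrt w)$ expected time and appends $O(\kappa W+D\sqrt w)$ words in expectation.
\end{theorem}
\begin{proof}
Run the iterations of a loop in turn, appending their writes. At the end, group the writes by address and keep the winners. Store them as a \emph{run}, a static hash table built by grouping on hash values. We organize the runs by the logarithmic method~\cite{BS} with base $k=\lfloor\sqrt w\rfloor$. New runs enter the lowest level. When a level has $k$ runs, they are merged by grouping into one run of the next level, keeping the newest value of each address. There are $O(\kappa)$ levels and at most $2D$ runs are created.

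Each level has a filter, similar to those of~\cite{CFS}. A level with $s$ entries keeps a hash function onto $[S]$, where $s\le S=O(s+1)$. For each hash value it keeps a $k$-bit mask of the runs that contain an address with this value. The masks fill $O(1+s/k)$ words. When a run arrives, we group its entries by the word they affect, and write new copies of the masks and of the list of runs. A level receives $k$ runs before it is emptied, so this costs $O(1)$ per entry and $O(k)$ per run. When $s$ outgrows $S$ we rebuild with $S$ at least doubled, which also costs $O(1)$ per entry.

A read visits the levels from the lowest up. In each it tries the runs marked in its mask, newest first, finding each marked bit in constant time~\cite{FW}. If no run has the address, it uses the initial memory. The program's behavior is independent of our hash functions, so the expected number of falsely marked runs per level is at most $s/S\le1$.
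\end{proof}

For polylogarithmic depth, $\kappa=O(1)$. For example, the linear-work algorithms for list ranking~\cite{AM} and minimum spanning forests~\cite{CKT} become AEM algorithms with $O(N)$ reads and $O(N/B)$ writes on inputs of size $N$.

\section{External Memory Sorting}

We reduce sorting to moving queries down a search tree. Then we show how to regroup queries while writing only a few bits for each, and how to serve many queries with one probe.

\subsection{From Sorting to Searching}

View a sorted array of $p$ \emph{pivots}, padded with $+\infty$, as a perfect binary search tree of height $H_0=\lceil\log(p+1)\rceil$. Its leaves are the gaps between pivots, and any pivot can be fetched with one probe. A set of \emph{query} records is \emph{arranged at height $H$} if it is stored in one array, ordered by the node of height $H$ on each query's search path, with a table of the boundaries.

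\begin{lemma}\label{lem:reduce}
Let $a,b\ge1$. Suppose that whenever $n+p\le N$, $n$ queries can be arranged at height $0$ with $O(a(n+p))$ probes and $O(b(n+p))$ cells. Then $N$ records can be sorted with $O(aN)$ probes and $O(bN)$ cells.
\end{lemma}
\begin{proof}
Make each record a pivot with probability $1/2$, sort the pivots recursively, and arrange the other records at height $0$. Output a gap of $c$ queries in order by scanning it $c$ times. The records of ranks $i<j$ are queries in the same gap with probability $2^{-(j-i+1)}$, so $\E\sum c^2$ is linear. The expected subproblem sizes sum to $2N$.
\end{proof}

\subsection{Regrouping with Short Pointers}

In the \emph{refinement problem}, each of $n\le N$ numbered items has a hidden string of $r$ digits, and digit $i$ has $b_i\ge1$ bits. A \emph{class} at step $i$ is the set of items with given values of the first $i-1$ digits. A subroutine, given those values and then the numbers of the items of the class one by one, returns their $i$th digits in the same order. The goal is to enumerate the items in lexicographic order, with their strings. Let $P=\sum_{i=1}^r2^{b_1+\dots+b_i}$, and assume $P\le N^{O(1)}$.

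\begin{lemma}\label{lem:refine}
Let $M\ge c_0\log N$, let $d\ge2$ be an integer, and put $\lambda=\lceil\log_d(r+1)\rceil$. Let $(h,k)$ be either $(\lambda,d\lambda)$ or $(d\lambda,\lambda)$. Apart from one call of the subroutine per class, refinement takes
\[
O(hrn+P)\text{ probes}\qquad\text{and}\qquad O\Big(\frac{kn}{w}\sum_i(b_i+\log w)+P\Big)\text{ cells}.
\]
\end{lemma}
\begin{proof}
Let list $0$ contain the items in numerical order. List $i$ will have them ordered by their first $i$ digits. We store only its class boundaries and a map $\pi_i$ from its positions to the positions of the same items in an earlier list $\up(i)$.

Let the lowest nonzero base-$d$ digit of $i$ be $e$, at place $d^v$. Set $\up(i)=i-ed^v$ for the first choice of $(h,k)$, and $\up(i)=i-d^v$ for the second. Inspecting base-$d$ digits gives three facts. Iterating $\up$ from any $i\le r$ reaches $0$ within $h$ steps. The sequence $i-1,\up(i-1),\dots$ contains $\up(i)$. Each $j$ lies in at most $k$ of the intervals $(\up(i),i]$, namely in at most $d-1$ or at most one for each $v$.

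\emph{Step $i$.} Let $K=2^{b_i}$. Go through list $i-1$, follow the maps to list $0$ to get the item numbers, and append the digits that the subroutine returns. Cut each class into \emph{chunks} of $K$ positions, the last possibly shorter. Sort each chunk by digit using Theorem~\ref{thm:group} with $O(b_i)$-bit words, and copy its order and boundaries to a slot of $O(Kb_i)$ bits. Now enumerate list $i$: by old class, then by new digit, then by chunk. This gives the position of each entry in list $i-1$, and following the maps gives $\pi_i$. Provided that a map can be evaluated with $O(1)$ probes, the step takes $O(hn+2^{b_1+\dots+b_i})$ probes. It appends $O(nb_i/w+2^{b_1+\dots+b_i})$ cells besides $\pi_i$.

\emph{Storing $\pi_i$.} The \emph{variation} of a sequence $(a_q)$ is $\sum_q|a_{q+1}-a_q|$. We claim that reordering a sequence from the order of list $i-1$ to that of list $i$ multiplies its variation by at most $4K$. Consider two adjacent old positions, and count the pairs of new neighbors whose old positions enclose both. At most $K-1$ such pairs have the same digit and chunk. At most $2K$ have the same class and digit but different chunks. At most $K-1$ have the same class but different digits, and at most $2$ have different classes. The claim follows from the triangle inequality. Starting from the identity on list $\up(i)$, we see that $\pi_i$ has variation $V\le n\prod_{\up(i)<j\le i}2^{b_j+2}$.

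Cut $\pi_i$ into frames of $w$ values. Store the values of a frame as offsets from its minimum, all of the width that the largest offset needs. A directory gives the minimum, width and address of each frame, and a header points to the directory and to the header of $\pi_{\up(i)}$. An evaluation takes $O(1)$ probes. An offset is at most the variation of its frame, so by concavity the offsets take at most $n(1+\log(1+wV/n))$ bits. Thus $\pi_i$ takes $O(1+(n/w)\sum_{\up(i)<j\le i}(b_j+\log w))$ cells. Summing over $i$ and using the third fact finishes the proof.
\end{proof}

We may always lower $d$ to $r+1$ if it is larger, so $h$ and $k$ are at most polynomial in $r$.

\subsection{Serving Many Queries with One Probe}

Let $B\ge\log^2N$ and $\Lambda=\lceil\log(N+1)\rceil$. A \emph{$g$-tuple} consists of $g\le\log N$ queries stored consecutively. For $H\le\Lambda$ define the step length
\[
\delta(H,g)=\max\left\{\left\lfloor\tfrac12\log M\right\rfloor,\ \left\lfloor\tfrac18\sqrt{(H\log B)/g}\right\rfloor\right\}.
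\]

\begin{lemma}\label{lem:step}
Let $\delta\le\delta(H,g)$, and let $v_1,\dots,v_g$ be nodes of height at least $\delta$. Suppose we are given the addresses of $g$-tuples whose $j$th queries have all reached $v_j$. The next $\delta$ turns of all their search paths can be found with $O(1)$ probes per tuple after a setup. The setup takes $O(g2^\delta)$ probes if $\delta\le\frac12\log M$, and $O(H2^{H/8})$ probes and cells otherwise.
\end{lemma}
\begin{proof}
If $\delta\le\frac12\log M$, load the top $\delta$ levels below every $v_j$. They fit, since $g2^\delta\le\sqrt{BM}\le M/\sqrt{c_0}$. Then fetch the tuples one at a time.

Otherwise $\frac12\log B<\delta\le\frac18\sqrt{(H\log B)/g}$, which implies $B\le2^{H/16}$. We process the tuples in bundles of $u=\lceil\delta/\log B\rceil\le3\delta/\log B$. Note that $ug\delta\le3g\delta^2/\log B\le H/16$, and in particular $ug\le\sqrt B$.

Let $\beta=\lfloor\frac12\log B\rfloor$. The setup writes a table with an entry for every multiple $e<\delta$ of $\beta$ and every way in which the $ug$ queries of a bundle can take their first $e$ turns. The entry holds the next $\min\{\beta,\delta-e\}$ levels of pivots below each of the $ug$ nodes so reached. These are at most $ug2^\beta\le B$ cells. We reserve $B$ cells and $ug\delta$ address bits per entry, so the table has at most $\delta2^{ug\delta}B\le H2^{H/8}$ cells, each filled with at most one probe.

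A bundle is loaded with $u$ probes and is then moved down with $\lceil\delta/\beta\rceil=O(u)$ probes into the table. A last incomplete bundle is padded and charged to the setup.
\end{proof}

\subsection{The Sorting Algorithm}

Algorithm~\ref{alg:search} moves the queries down in passes. A \emph{run} is a contiguous sequence of queries bound for the same node. To \emph{collect} runs, we sort their descriptors by destination using Theorem~\ref{thm:group}, and copy the runs in that order. With $n$ queries, and $Z$ runs and destinations in all, this takes $O(n/B+Z)$ probes and $O(n+Z)$ cells.

\begin{algorithm}[t]
\caption{\textsc{AEM-Search} with parameter $\ell$}\label{alg:search}
Start with $H=H_0$. While the queries are arranged at a height $H>0$, let $g=\lfloor\ell\sqrt{H/\Lambda}\rfloor$ and apply the first case that holds.
\begin{enumerate}\itemsep=0pt
\item \emph{Plain pass, if $H\le2\ell\log M$.} Let $\delta=\min\{H,\lfloor\frac12\log M\rfloor\}$. For each node, load the top $\delta$ levels below it, read its queries in batches of $\lfloor M/4\rfloor$, and append each batch as at most $2^\delta$ runs. Collect the runs at height $H-\delta$.
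\item \emph{Tuple pass, if $g\ge2$.} Let $\delta=\delta(H,g)$ and $r=\lfloor H/(4g\delta)\rfloor$. For each node, cut its queries into $g$-tuples, padding the last. Refine the tuples for $r$ steps, where a digit is the next $\delta$ turns of all $g$ queries. Among tuples with the same final string, load up to $g$ at a time, and append their $j$th queries as one run for each $j$. Collect the runs at height $H-r\delta$.
\item \emph{Final pass.} For each node, refine its single queries down to the leaves. A step that starts at height $H'$ takes $\min\{H',\delta(H',1)\}$ turns. Copy the queries in the resulting order.
\end{enumerate}
Refinement uses Lemma~\ref{lem:refine}, with Lemma~\ref{lem:step} as its subroutine.
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $B\ge\log^2N$ and $1\le\ell\le L_M$. Let $d\ge2$ be an integer, $\rho=\rho(\ell)$ and $\lambda=1+\log_d\rho$. Then $N$ records can be sorted with either
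\begin{enumerate}\itemsep=0pt
\item[(i)] $O(\lambda\rho N)$ reads and $O((\ell+d\lambda)N/B)$ writes, or
\item[(ii)] $O(d\lambda\rho N)$ reads and $O((\ell+\lambda)N/B)$ writes.
\end{enumerate}
In both cases only $O(\ell N/B)$ of the written blocks contain records.
\end{theorem}
\begin{proof}
Note that $\rho\ge1$ and $\ell\le\log N\le\sqrt B$. We will see that every refinement has $O(\rho)$ steps, so we can take $(h,k)$ to be $(O(\lambda),O(d\lambda))$ for (i), and the reverse for (ii). By Lemma~\ref{lem:reduce} it suffices to show that Algorithm~\ref{alg:search} uses $O(h\rho)$ probes and $O(\ell+k)$ cells per query, plus an \emph{overhead} of $O(2^{H_0})$ probes and cells.

\emph{Plain passes.} There are $O(\ell)$ of these. Each creates $O(n/\sqrt M+2^{H_0-H+\delta})$ runs, and the second terms sum to $O(2^{H_0})$. Per query, each pass costs $O(1/\sqrt B)$ probes and $O(1)$ cells, for a total of $O(1)$ probes and $O(\ell)$ cells.

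\emph{Tuple passes.} Here $g\le\ell<H/(2\log M)$, which gives $g\delta\le H/4$. So $r\ge1$, and the pass descends $\Delta=r\delta\ge H/(8g)$ levels. Also $g^2\le B$, so $g$ tuples fit in primary memory.

The string of a tuple has $rg\delta\le H/4$ bits, so $P=O(2^{H/4})$ in each node. There are at most $P$ classes, each with setup cost $O(H2^{H/4})$. There are at most $gP$ incomplete runs, at most $2^{H/4}$ destinations, and one padded tuple. Together these cost $O(2^{3H/4})$ per node. Summed over the $2^{H_0-H}$ nodes and over all passes, this is $O(2^{H_0})$.

Since $\delta=\Omega(\log w)$, the remaining cost per query is $O(hr/g)$ probes and $O(1+k\Delta/w)$ cells. Spread over the $\Delta$ levels descended, this is $O(h/(g\delta))$ probes and $O(g/H+k/w)$ cells per level. Put $z=H/\Lambda\le1$. Since $g\ge\ell\sqrt z/2$,
\[
g\delta=\Omega\Big(\max\big\{g\log M,\sqrt{gH\log B}\big\}\Big)
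=\Omega\Big(z^{3/4}\max\big\{\ell\log M,\sqrt{\ell\Lambda\log B}\big\}\Big)
=\Omega\big(z^{3/4}\Lambda/\rho\big).
\]
In particular $r=O(\rho)$. The level at height $H'\le H$ is thus charged $O(h\rho\Lambda^{-1/4}H'^{-3/4})$ probes and $O(\ell/\sqrt{H'\Lambda}+k/w)$ cells. Summing over $H'=1,\dots,\Lambda$ gives $O(h\rho)$ probes and $O(\ell+k)$ cells.

\emph{The final pass.} Here $g\le1$, so $H<4\Lambda/\ell^2$. Every step but the last lowers $H'$ by $\Omega(\log M)$ and lowers $\sqrt{H'}$ by $\Omega(\sqrt{\log B})$. The number of steps is therefore $O(1+\min\{H/\log M,\sqrt{H/\log B}\})=O(\rho)$. Also $\sum_i(b_i+\log w)=O(H+\log w)=O(w)$, so each query costs $O(h\rho)$ probes and $O(k)$ cells. We have $P\le2^{H+1}$ in each node. A class is now a tree node of some height $H'$. Its setup cost is either proportional to the number of its descendants at the end of the step, or $O(H'2^{H'/8})$. Both sum to $O(2^{H_0})$ over the tree.

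Finally, the terms that involve $k$ count only integers, which proves the last claim.
\end{proof}

Taking $d=1+\lceil\rho^\varepsilon\rceil$ makes $\lambda$ constant and gives the bounds stated in the introduction. If bookkeeping is free, (i) with this $d$ gives $O(\rho N)$ reads and $O(\ell N/B)$ writes for every $\ell$.

\begin{theorem}\label{thm:anyB}
Let $B$ be arbitrary and $M\ge c_0\log N$, and fix $\varepsilon>0$. Sorting can be done with $O(NL_M)$ reads and $O(L_M^\varepsilon N/B)$ writes. It can also be done with $O(NL_M^{1+\varepsilon})$ reads and $O(N/B)$ writes.
\end{theorem}
\begin{proof}
Run one final pass from the root, with $O(L_M)$ steps of $\lfloor\frac12\log M\rfloor=\Omega(\log w)$ turns each (fewer in the last step), and with $d=1+\lceil L_M^\varepsilon\rceil$. This uses only the first case of Lemma~\ref{lem:step} with $g=1$, which needs no assumption on $B$. Apply the two choices in Lemma~\ref{lem:refine}, and then Lemma~\ref{lem:reduce}.
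\end{proof}

\section{A Lower Bound}

In this section the algorithm may keep any amount of integer data for free, and may copy records as it likes.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for $B\ge\log^2N$ and $1\le\ell\le cL_M$. Any comparison sort that makes at most $\ell N/B$ writes in expectation on a uniformly random input order makes $\Omega(\rho(\ell)N)$ reads in expectation.
\end{theorem}

We reveal the bits of random keys only as the algorithm needs them, and split the computation into rounds. If keys typically advance far in a round, or if they advance in many rounds between writes, then the addresses of a small sample of the reads predict many random bits. Both cases force many reads. Since $1\le c\log N$, we may take $N$ to be large.

\subsection{Rounds and Revealed Bits}

Let the keys be independent uniform infinite binary strings. Let $R/8$ be the expected number of reads. We may assume $R\le2N\log N$. By Markov's inequality, we can fix the algorithm's coins so that with probability at least $1/2$ it finishes within $R/2$ reads and $4\ell N/B$ writes. We abort it if it exceeds either limit.

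\myparagraph{Rounds}
Cut the computation into \emph{rounds} of $M^2$ reads. At the end of a round, save primary memory in $\lceil M/B\rceil$ blocks, and read these at the start of the next round. Within a round, let the algorithm keep every record that it reads. We can then postpone all writes to the end of the round, and drop the reads of blocks written in the same round. Let every write create a new block, and number the blocks in order of creation, starting with the input.

There are now at most $R$ reads. At most $8\ell N$ cells ever exist: $2N$ for the input, $4\ell N$ for the original writes, and $2N$ for saving memory. A round reads only blocks that existed when it began, and it reads at most $2^\mu$ cells, where $\mu=\lceil\log(2M^3)\rceil$.

\myparagraph{Depths}
The \emph{depth} $d(x)$ of a key $x$ is the length of its revealed prefix, initially $0$. After each read, as long as the revealed prefix of some key in the round is a prefix of that of another, we reveal one more bit of the former, choosing by a fixed rule. This raises $d(x)$ to $1+\max_y\lcp(x,y)$ if it was smaller. Here $y$ ranges over the other keys read so far in the round, and $\lcp$ is the length of the longest common prefix. The revealed bits decide all comparisons, so they determine the whole computation. The \emph{birth depth} of a cell is the depth of its key when the cell is created.

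\myparagraph{Prediction}
A \emph{predictor} receives an advice string $a$ from a prefix-free code and watches the computation. Just before a bit is revealed, it may guess that bit. We use one fixed predictor with two advice formats, described below.

\begin{lemma}\label{lem:predict}
With probability at least $15/16$, every advice string $a$ that leads only to correct guesses leads to fewer than $|a|+4$ guesses.
\end{lemma}
\begin{proof}
Each revealed bit is uniform given the past. For fixed $a$, the probability that the first $|a|+4$ guesses exist and are correct is thus at most $2^{-|a|-4}$. Sum over $a$ using Kraft's inequality.
\end{proof}

At a read, a key is \emph{new} if it appears in the round for the first time, and \emph{old} if it appeared earlier in the round. Its \emph{gain} is the increase in its depth. Let $\gamma=3\lceil\log B\rceil\le2\mu$. A read is \emph{regular} if every old key gains at most $\gamma$ and every new key gains at most $2\mu$. Let $J=\lfloor\log N\rfloor-2$. A key is \emph{good} if it gains only at regular reads and its final depth exceeds $J$.

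\begin{lemma}\label{lem:good}
With probability at least $3/8$, the algorithm finishes and at least $N/2$ keys are good.
\end{lemma}
\begin{proof}
Condition on the history before a read. An old key $x$ gains only if its revealed prefix is a prefix of some new key $y$. No revealed prefix of an old key is a prefix of another, so each $y$ determines at most one such $x$. Hence at most $2B$ keys gain at a read. Given $y$, the next $\gamma$ bits of this $x$ agree with $y$ with probability $2^{-\gamma}$. So some old key gains more than $\gamma$ with probability at most $B2^{-\gamma}\le B^{-2}$.

A new key gains more than $2\mu$ only if its next $2\mu$ bits agree with another key of the round. This happens to some new key with probability at most $B2^\mu2^{-2\mu}\le B^{-2}$. The expected number of keys that ever gain at an irregular read is therefore at most $4R/B\le8N/\log N$. It exceeds $N/4$ with probability at most $1/8$.

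A correct sort compares every two keys that are adjacent in sorted order. When it finishes, $d(x)>\lcp(x,y)$ for all $x\ne y$. So at most $2^J\le N/4$ keys have final depth at most $J$.
\end{proof}

Fix an input for which the conclusions of both lemmas hold. From now on, all randomness is in our own sampling. For a large constant $C$, set
\[
\delta=4\left\lceil C\max\left\{\mu,\sqrt{(J\log B)/\ell}\right\}\right\rceil,\qquad
S=4\left\lfloor J/(2^{11}\ell)\right\rfloor .
\]
Choosing $c$ small after $C$ ensures $S\ge8\delta$. Both $\delta/\log B$ and $S/\delta$ are $\Omega(\rho(\ell))$.

If a round takes a good key from depth $d_0$ to depth $d_1>d_0$, we call the set of bit positions $(d_0,d_1]\cap(0,J]$ a \emph{visit} of the key. A visit is \emph{long} if it has at least $\delta$ positions, and \emph{short} otherwise. Let $X$ be the total length of the long visits.

\subsection{Long Visits}

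\begin{lemma}\label{lem:long}
$X=O(1+R\log N\cdot(\log B)/\delta)$.
\end{lemma}
\begin{proof}
Cut the long visits into disjoint \emph{windows} $(a,a+\delta]$, discarding remainders. There are at least $X/(2\delta)$ windows. Consider a window of key $x$. In its round, $x$ gains at most $2\mu\le\delta/4$ at its first read and at most $\gamma$ at each later one. So there are at least $\delta/(4\gamma)$ reads at which $x$ is old and gains from a depth $d\in[a+\delta/2,a+\delta)$. We say that these reads \emph{serve} the window.

At such a read some new key $y$ has $\lcp(x,y)\ge d$. The read is regular and leaves $y$ with depth above $d$. So $y$ already had depth above $d-2\mu\ge a+\delta/4$ when the round began. Thus the bits of $x$ in $(a,a+\delta/4]$ equal bits of $y$ that were known at the start of the round, and the cell that holds $y$ already existed then.

Select each read independently with probability $4\gamma/\delta\le1$. Let $R'$ be the number of selected reads, and $U$ the number of windows served by one of them. Then $\E U\ge X/(4\delta)$ and $\E R'\le4\gamma R/\delta$.

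The advice lists the round number and block number of each selected read, in $O(\log N)$ bits each. Under each read it lists the served windows assigned to it. For each window it gives $a$, the position of $y$ in the block, and the rank of $x$ in the order of appearance in the round. This takes $O(\mu)$ bits, since $\log J\le\log M$. The predictor can then guess $\delta/4$ bits of every served window correctly.

By Lemma~\ref{lem:predict}, $U\delta/4=O(\mu U+R'\log N+1)$ for every selection. For large $C$ the term $\mu U$ is absorbed by the left side. Taking expectations proves the lemma.
\end{proof}

\subsection{Short Visits}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $X>NJ/64$, Lemma~\ref{lem:long} gives $R=\Omega(N\delta/\log B)$ and we are done. So assume $X\le NJ/64$.

\emph{Segments.} For each good key, cut $(0,J]$ into \emph{segments} $(a,a+S]$, where $a$ is a multiple of $S$. There are at least $NJ/(4S)$ segments. Discard those that contain the birth depth of a cell holding their key; there are at most $8\ell N\le NJ/(64S)$. Discard those with at least $S/4$ positions in long visits; there are at most $NJ/(16S)$. At least $NJ/(8S)$ segments remain.

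Take a remaining segment of key $x$. Short visits cover at least $S/4$ positions of its upper half $(a+S/2,a+S]$. So at least $S/(4\delta)-1\ge S/(8\delta)$ rounds raise the depth of $x$ and leave it in this upper half. We say that these rounds \emph{serve} the segment. If such a round leaves $x$ at depth $j+1$, it has read a cell $z$ holding $x$ and a cell $z'$ holding a key $y$ with
\[
\lcp(x,y)=j\in[a+S/2,a+S).
\]
The birth depth of $z$ is at most $j$ and is not in the segment, so it is at most $a$.

Select each round independently with probability $8\delta/S$. For every remaining segment that a selected round serves, record one such \emph{edge} $(z,z',j)$. Let $U$ be the number of edges and $R'$ the number of reads in selected rounds. Then $\E U\ge NJ/(16S)$ and $\E R'\le8\delta R/S$.

\emph{Forks.} Write $z\sim_jz'$ if the two cells are connected by edges with labels at least $j$. Such cells hold keys with the same first $j$ bits. The \emph{fork} of an edge $(z,z',j)$ is the pair consisting of $j$ and the $\sim_j$-class of $z$. The keys in $z$ and $z'$ differ in bit $j+1$, so this class splits under $\sim_{j+1}$. The partitions only get finer as $j$ grows, and there are at most $8\ell N$ cells. Hence there are at most $8\ell N$ distinct forks.

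Edges with the same fork have the same $j$ and hence the same $a$, so they come from different keys $x$. These keys agree on the positions in $(a,a+S/2]$. Each of them is stored in its cell $z$ before any of its bits in these positions is revealed.

\emph{Advice.} The advice lists the numbers of the blocks read in each selected round. It then describes each edge in $O(\mu)$ bits, by $j$ and the places of $z$ and $z'$ among the cells of the round. From this the predictor computes all forks in advance. It learns which key a cell holds when the cell is created. For each fork and each position in $(a,a+S/2]$, it waits until this bit has been revealed for one of the fork's keys, and guesses it for all the others. These guesses are correct and concern distinct bits. All of those bits are eventually revealed, because the keys are good. By Lemma~\ref{lem:predict},
\[
(U-8\ell N)\,S/2\le O(\mu U+R'\log N+1).
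\]
Since $S\ge32C\mu$ and $4\ell NS\le NJ/128$, for large $C$ this gives
\[
US/4\le NJ/128+O(R'\log N+1).
\]
The expectation of the left side is at least $NJ/64$. Therefore $\E R'=\Omega(N)$, and $R=\Omega(NS/\delta)=\Omega(\rho(\ell)N)$.
\end{proof}

\section{The Total Cost of Sorting}

It remains to choose $\ell$ for a given $\omega$.

\begin{theorem}\label{thm:cost}
Let $B\ge\log^2N$ and $\tau=\omega/B\ge1/L_M$. Put $\rho_0=\rho(1)$, $\xi=\tau/\rho_0$,
\[
G=\min\left\{(\tau L_M)^{1/2},(\tau L_B)^{1/3}\right\},\qquad\varphi=1+\frac{\log\rho_0}{\log(\xi+1/\xi)} .
\]
The cost of comparison sorting on the AEM is $\Omega((G+\tau)N)$ and $O(\varphi(G+\tau)N)$. The factor $\varphi$ is always $O(\log\log N)$, and it is $O(1/\varepsilon)$ unless $\rho_0^{1-\varepsilon}<\tau<\rho_0^{1+\varepsilon}$.
\end{theorem}
\begin{proof}
The equation $\rho(\ell)=\tau\ell$ has the unique solution $\ell^*=G/\tau$, and $\ell^*\le L_M$.

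An algorithm with $\ell N/B$ expected writes on a random input has $\ell\ge1$ and pays $\tau\ell N$ for them. If $\ell\ge c\ell^*$, this is $\Omega((G+\tau)N)$. Otherwise Theorem~\ref{thm:lower} applies, and the algorithm also makes $\Omega(\rho(\ell^*)N)=\Omega(GN)$ reads.

For the upper bound, suppose first that $\xi\le1$. Then $\ell^*\ge1$. Since $\rho(\ell)\ge\rho_0/\ell$ for $\ell\ge1$, we have $\ell^*\ge\xi^{-1/2}$. Theorem~\ref{thm:upper}(i) with $\ell=\ell^*$ and $d=1+\lceil\ell^*\rceil$ has $\lambda=O(\varphi)$ and costs $O(\lambda GN)$. If $\xi>1$, Theorem~\ref{thm:upper}(ii) with $\ell=1$ and $d=1+\lceil\xi\rceil$ has $\lambda=O(\varphi)$ and costs $O(\lambda\tau N)$.
\end{proof}

\section{Conclusion}

For $B\ge\log^2N$ we have found the trade-off between reads and writes in comparison sorting. Widening the branching factor is optimal while the resulting cost is $O(N)$, and beyond that point the cost follows a square-root or cube-root law. We have not closed the $O(\log\log N)$ gap near $\omega=B\rho(1)$. It is caused only by the cost of storing pointers, so a stronger lower bound would have to charge for them. The exact trade-off for $B<\log^2N$ is also open. Our algorithms are sequential and randomized, and their constants are large. Deterministic, parallel and practical versions would all be of interest.

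\end{document}
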